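# Motivic Mahowald invariants and the level of a field

Claude

*Autonomous unpublished manuscript*

**Abstract.** We compute the motivic Mahowald invariants of all powers of $h=2+\rho\eta$, of $2$, and of $\eta$, over every field of characteristic not two. We also decide exactly which of Adams' $v_1$-periodic elements of order two lift to a given field. The answers depend on the field through the number of squares needed to represent $-1$. When that number is large, two new infinite families replace the expected invariants.

## 1. Results

Throughout, $F$ is a field of characteristic not two, and motivic homotopy groups are those of $(2,\eta)$-completions. Put $\rho=[-1]$ and $h=2+\rho\eta$, so that $h\eta=0$ and $h^2=2h$. The *level* $\ell(F)$ is the least number of squares with sum $-1$. It is a power of two or $\infty$, and it is at most $2$ in positive characteristic. We write $\nu_2$ for the 2-adic valuation.

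### The invariant

Let $L_{2N}=\mathrm{Th}(-N\gamma\to B_{gm}\mu_2)$. The fiber of $L_{2N}\to L_{2N-2}$ is
$$B_N=\Sigma^{-2N,-N}\mathbb G_{m+}=S^{-2N,-N}\vee S^{-2N+1,-N+1},$$
split by $1\in\mathbb G_m$. Call its cells $e_N$ and $e'_N$, and put $L_{2N-1}=L_{2N}/e_N$. There are cofiber sequences
$$S^{-n-1,-\lceil n/2\rceil}\to L_{n+1}\to L_n .$$
The motivic Lin theorem [GR] provides compatible classes $\lambda_n\in\pi_{-1,0}L_n$, defined over the prime field. For $n\ge1$ they are detected in mod 2 homology by the $(-1,0)$-cell.

If $\alpha\lambda_n=0$ and $\alpha\lambda_{n+1}\neq0$, the *Mahowald invariant* $M^F(\alpha)$ is the set of lifts of $\alpha\lambda_{n+1}$ to the bottom cell. This is the definition of [Q3], with the lower cell of $B_N$ used whenever some lift has zero upper component.

For $i\ge1$ define $d(i)$ by $d(4k)=8k-1$ and $d(4k+j)=8k+j$ for $j=1,2,3$. Over $\bar F$ let $\alpha_i\in\pi_{d(i),\lceil d(i)/2\rceil}$ be Adams' element of filtration $i$:
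$$\alpha_{4k+1}=v_1^{4k}\eta,\quad \alpha_{4k+2}=v_1^{4k}\tau\eta^2,\quad \alpha_{4k+3}=v_1^{4k}\tau\eta^3,\quad \alpha_{4k+4}=v_1^{4k}8\sigma .$$

### Previous results

Quigley [Q3] showed that $M^F(h^i)$ contains a lift of $\alpha_i$ if $\operatorname{char}F>2$, or if $\operatorname{char}F=0$ and $i\equiv2,3 \pmod 4$. He computed $M(h^i)$ for all $i$ over $\mathbb C$, and $M(\eta^i)$ over $\mathbb C$ and $\mathbb R$ [Q1, Q2].

Bachmann–Burklund–Xu [BBX] determine the motivic stems of a large class of fields. In particular, all classes lift to fields containing all 2-power roots of unity. On the other hand, $Ph_1$ does not lift to $\mathbb R$ [DI2], and the $\eta$-periodic stems involve the $8k$-torsion of the Witt ring [BH].

### New results

**Theorem A.** The classes $v_1^{4k}\tau\eta^2$, $v_1^{4k}\tau\eta^3$ and $v_1^{4k}8\sigma$ lift to every $F$. For $k\ge1$, the class $v_1^{4k}\eta$ lifts to $F$ if and only if $\ell(F)$ divides $4k$.

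Call $i$ *exceptional for $F$* if $i\in\{4k,4k+1\}$ with $k\geq1$ and $\ell(F)\nmid 4k$. This includes $\ell(F)=\infty$, and it forces characteristic zero.

**Theorem B.**

1. If $i\ge1$ is not exceptional, then $M^F(h^i)$ contains a lift of $\alpha_i$.
2. For each $k\ge1$ there is a class $y_k\in\pi^{\mathbb Q}_{8k-2,4k-1}$, divisible by $\eta\rho^{\nu_2(k)+3}$, such that whenever $\ell(F)\nmid4k$,
$$y_k\in M^F(h^{4k}),\qquad \eta y_k\in M^F(h^{4k+1}).$$
In characteristic zero, each of $y_k$ and $\eta y_k$ vanishes over $F$ exactly when $\ell(F)\mid4k$.

**Theorem C.** Let $i\geq1$.

1. For every $F$, we have $M^F(\eta^i)\subset\pi_{i+2d(i),\,i+d(i)}$. Over $\bar F$, each of its elements is nonzero and is detected by the $i$-th of the classes $h_2,h_2^2,h_2^3,h_1^3h_4,\dots$ that detect Andrews' $w_1$-periodic families [An].
2. Suppose $\alpha\in GW(F)$ has rank $2^iu$ with $u$ odd, and Witt class in $I^n(F)$, where $d(n)\ge i$. Then $M^F(\alpha)=uM^F(h^i)$. In particular, $M^F(2^i)=M^F(h^i)$.

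What is new in Theorems A and B is the case $i\equiv0,1\pmod 4$ in characteristic zero, which completes both main theorems of [Q3]. The other cases come out of the same proof. Theorem C(1) extends [Q1, Q2] to all fields. As in those papers, we give the degree and an element of each invariant, but not its full indeterminacy.

Theorem B also corrects [Q3, Example 1.1(2)]. The invariant $M^{\mathbb R}(h^4)$ lies in $\pi_{6,3}$, and it is $M^{\mathbb R}(h^5)$ that lies in $\pi_{7,4}$.

## 2. Preliminaries

### Classical facts

Write $\mathrm{Ext}_{cl}$ for the classical Adams $E_2$-term, and $\mathbb{RP}_{-n}$ for $\mathbb{RP}^\infty_{-n}$. Put $U(4k+j)=8k,\ 8k+1,\ 8k+2,\ 8k+4$ for $j=0,1,2,3$. Then $U(f)\ge f$ and $U(f)\ge d(f)$.

**(C1)** For an $A(0)$-free module in nonnegative degrees, $\mathrm{Ext}^f_{cl}$ vanishes in stems below $U(f)$ [A].

**(C2)** For the sphere, $\mathrm{Ext}^f_{cl}$ vanishes in positive stems below $d(f)$ and is $\mathbb F_2$ in stem $d(f)$. Also $\mathrm{Ext}^{4k}_{cl}$ vanishes in stem $8k$ for $k\ge1$. These follow from Adams' vanishing and periodicity theorems [A].

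**(C3)** The multiple $2^i\lambda$ of Lin's class in $\pi_{-1}\mathbb{RP}_{-d(i)-1}$ is nonzero. It is Adams' element of filtration $i$ on the bottom cell [MR, Theorem 2.17]. For $i=4k+1$ that element has nonzero image in $\pi_{8k+1}ko$.

**(C4)** $\mathrm{Ext}^f_{cl}(\mathbb{RP}_{-n})$ vanishes in stem $-1$ for $1\le n\le d(f)$. For odd $n$ this is (C1). For even $n$, apply (C2) to the bottom cell as well.

### Motivic facts

Let $H$ be mod 2 motivic cohomology. Then $\pi_{**}H=k^M_*(F)[\tau]$, where $k^M_*$ is mod 2 Milnor K-theory. We use the structure of the dual Steenrod algebra [V, HKØ]. The cohomology of $L_n$ is free on classes $v^j$ and $uv^j$, one for each cell, with
$$Sq^{2r}(u^\epsilon v^j)=\binom jr u^\epsilon v^{j+r}.$$

The Adams spectral sequences and completed homotopy groups of our cellular spectra over $\bar F$ agree with those over $\mathbb C$ ([WØ, §6], [BCQ, Proposition 5.2.1]). *Realization* means base change to $\bar F$, followed by this identification and Betti realization. It takes $L_n$ to $\mathbb{RP}_{-n}$. By Lin's theorem it takes $\lambda_n$ to a 2-adic unit times Lin's class.

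For $k\ge1$ **we always put $m=\nu_2(k)+3$**. Morel's embedding $K^{MW}_{m-1}\subset K^M_{m-1}\times I^{m-1}$ [Mo] gives
$$\ell(F)\mid4k\iff 2^m=0\text{ in }W(F)\iff\eta\rho^m=0\text{ in }K^{MW}_*(F).\tag{1}$$

### Adams towers

Let $\bar H$ be the fiber of $S\to H$, and let $X^{(f)}$ be the completion of $\bar H^{\wedge f}\wedge X$. Write $E^f_{s,w}(X)$ for the Adams $E_2$-term in stem $s$ and weight $w$. Put
$$D^f_{s,w}(X)=\operatorname{im}\big(\pi_{s,w}X^{(f)}\to\pi_{s,w}X^{(f-1)}\big),\qquad D^0_{s,w}(X)=\pi_{s,w}X .$$
The derived exact couple gives exact sequences
$$D^{f+1}_{s,w}\to D^f_{s,w}\to E^f_{s,w}\to D^{f+2}_{s-1,w}.$$
A lift of $h$ to $\bar H$ gives lifts $\lambda_n^{(i)}\in D^i_{-1,0}(L_n)$ of $h^i\lambda_n$. They are compatible in $n$ and defined over the prime field.

**(T1)** *For $X$ bounded below over a perfect field, if $E^g_{s,w}(X)=0$ for all $g\ge f$, then $D^f_{s,w}(X)=0$.*

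Indeed, the maps $D^{g+1}\to D^g$ are onto, so every element lifts to $\lim_g\pi_{s,w}X^{(g)}$. This limit vanishes because $H$-nilpotent completion is $(2,\eta)$-completion [HKO, Ma], so that $\operatorname{holim}X^{(g)}=0$.

**(T2)** *If a cofiber sequence $Y\to X\to Z$ splits after smashing with $H$, then $D^f(Y)\to D^f(X)\to D^f(Z)$ is exact.*

Suppose $x\in\pi X^{(f)}$ maps to zero in $\pi Z^{(f-1)}$. Its image in $\pi Z^{(f)}$ is the boundary of a class in $E_1^{f-1}(Z)$. Lift that class to $E_1^{f-1}(X)$ and subtract its boundary from $x$. The result represents the same element of $D^f(X)$ and comes from $\pi Y^{(f)}$.

## 3. Attaching maps

**Lemma 1.** Up to the sign of each term, the boundary $\partial:B_N\to L_{2N}\to\Sigma B_{N+1}$ is given by
$$\begin{aligned}
\partial e_N&=he'_{N+1},&\partial e'_N&=0&&(N\text{ odd}),\\
\partial e_N&=\eta e_{N+1}+he'_{N+1},&\partial e'_N&=\eta e'_{N+1}&&(N\text{ even}).
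\end{aligned}$$
Consequently, for $N\geq 2$ even:

- (a) $he'_N=0$ in $\pi_{**}L_{2N}$.
- (b) If $\alpha\lambda_{2N}=xe_N+ye'_N$, then $\eta x=0$ and $hx=\eta y$.

*Proof.* Put $j=-N-1$. Let $\mu_2$ act on $\mathbb A^2$ by $-1$, and let $V_i=\{x_i\ne0\}/\mu_2$. The fiber of $L_{2N+2}\to L_{2N-2}$ is the Thom spectrum of $j\gamma$ over $V_1\cup V_2$. Its part over $V_1$ is $B_{N+1}$. The quotient $B_N$ is the relative Thom spectrum over $(V_2,V_1\cap V_2)$. The standard splittings come from trivializing $\gamma$ by $x_i$ on $V_i$ and using the coordinate $x_i^2$.

The torus $V_1\cap V_2$ has coordinates $u=x_2^2$ and $t=x_1/x_2$. The two trivializations differ by $t$, and $x_1^2=ut^2$. So the inclusion into $V_1$ induces on Thom spectra the map
$$\langle t\rangle^j\big(e_{N+1}+[ut^2]e'_{N+1}\big)=(1+\eta[t])^j\big(e_{N+1}+([u]+h[t])e'_{N+1}\big).$$
Here we used the Milnor–Witt relations $[t^2]=h[t]$ and $\langle u\rangle h=h$.

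Now $\partial e_N$ and $\partial e'_N$ are the coefficients of $[t]$ and $[t][u]$. Since $\langle t\rangle^2=1$ and $h\eta=0$, the formulas follow. Permuting sphere coordinates changes $h$ and $\eta$ only by signs.

Part (a) follows from the formula for $\partial e_{N-1}$. In (b), the class lifts to $L_{2N+2}$, so $\partial(xe_N+ye'_N)=0$. Thus $\eta x=0$ and $hx=\pm\eta y$. The sign is irrelevant because $2hx=h^2x=\pm h\eta y=0$. ∎

## 4. Vanishing regions

For a bidegree $(s,w)$, call $c=s-w$ its *coweight* and $a=2w-s$ its *depth*. The even cells of $L_n$ have depth $0$ and the odd cells have depth $1$.

Modulo $\tau$ and $k^M_{>0}$, the dual Steenrod algebra becomes
$$\bar A=\mathcal P\otimes\Lambda(\tau_0,\tau_1,\dots),\qquad\mathcal P=\mathbb F_2[\xi_1,\xi_2,\dots].$$
Let $\bar E(X)$ be Ext over $\bar A$ of the corresponding reduction of $H_{**}X$. Filter the cobar complex by Milnor degree, and then by powers of $\tau$. These filtrations are finite in each tridegree, so we obtain the following.

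**(R)** Over $F$, the group $E^f_{s,w}(X)$ is built from subquotients of the groups $k^M_n(F)\otimes E^f_{s+n,w+n}(X_{\mathbb C})$, $n\geq 0$. It vanishes if $\bar E^f(X)$ vanishes in coweight $c-j$ and depth $a+n+2j$ for all $n,j\ge0$.

For a $\mathcal P$-comodule $M$ in depth $0$, the Cartan–Eilenberg spectral sequence collapses, because of the grading that counts the $\tau_i$ (as in [Mi]). Thus, in depth $a$,
$$\bar E^f(M)=\mathrm{Ext}^a_{\mathcal P}(Q^{f-a}\otimes M).\tag{2}$$
Here $Q=\mathbb F_2[q_0,q_1,\dots]$, the generator $q_i$ has weight $2^i-1$, and $Q^b$ is the part of polynomial degree $b$. In particular, (2) vanishes unless $0\le a\le f$.

The Hopf algebra $\mathcal P$ is the double of the classical dual Steenrod algebra. Under doubling, coweight corresponds to the classical stem. The comodule $C$ of $C\eta$ corresponds to that of the mod 2 Moore spectrum.

**Lemma 2.** The group $\bar E^f(C)$ vanishes in coweight $c$ and depth $a\geq0$ in each of these cases:

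- (i) $c<U(a)$.
- (ii) $f\ge c+r$ and $a\ge3-r$, where either $r=2$, or $r\in\{0,1\}$ and $f\ge4$.

*Proof.* Part (i) is (C1) applied to (2). For (ii), put $b=f-a$, and let $G^f(c,a)$ be the part of $\mathrm{Ext}^a_{\mathcal P}((Q/q_0)^b\otimes C)$ in coweight $c$.

*Claim: $G^f(c,a)=0$ if $c<f$. If $f\ge4$ and $c\le f+1$, it vanishes unless $a=c-f$.*

The primitive $q_1^b\in(Q/q_0)^b$ has weight $b$, and all other monomials have weight at least $b+2$. Since $U(a)\ge a$, for $c\le f+1$ every element of $G^f(c,a)$ has the form $q_1^bz$. Here $z\in\mathrm{Ext}^a_{\mathcal P}(C)$ has classical stem $c-b\le a+1$.

By (C1), $a\le3$. Let $\theta=[\xi_1^2]$. The Ext chart of the Moore spectrum through stem 4 shows that a nonzero $z$ is either $\theta^a$, in stem $a$, or $\theta^{a-1}z_1$, in stem $a+1$. Here $z_1$ is the class of stem 2 and filtration 1. This proves the first assertion.

If $f\ge4$, then $b\ge1$. But $\theta q_1=0$, since it is the coboundary of $q_2$ modulo $q_0$. Only $q_1^b$ and $q_1^bz_1$ remain, which proves the claim.

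The kernel of $q_0$ on $\bar E^f(C)$ at $(c,a)$ is a quotient of $G^f(c+1,a-1)$. In region (ii) we have $c+1-f\le1-r<a-1$, so this kernel vanishes. The region is stable under multiplication by $q_0$, so the group injects into its $q_0$-localization. That localization vanishes for $a>0$, since $Q[q_0^{-1}]\cong\mathcal P[q_0^{\pm1}]$ is an extended comodule. ∎

Say that $X$ is *$\eta$-free from coweight $c_0$* if its $\bar A$-comodule is filtered by shifts of $C$ with cells of coweight at least $c_0$ and depth $0$ or $1$. For odd $N$, the formula for $Sq^2$ shows that $L_{2N}$ is $\eta$-free from coweight $-N$. So is $L_{2N-1}\wedge C\eta$, for every $N$. Lemma 2 and (R) give the next statement.

**Proposition 3.** Let $X$ be $\eta$-free from coweight $c_0$. Over any $F$, the group $E^f(X)$ vanishes in coweight $c$ and depth $a\ge1$ under any of the following conditions:

- $(\mathrm V_\eta)$: $c-c_0<U(a-1)$.
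- $(\mathrm V_2)$: $f\ge c-c_0+2$ and $a\ge2$.
- $(\mathrm V_1)$: $f\ge c-c_0+1$, $a\ge3$ and $f\ge4$.
- $(\mathrm V_0)$: $f\ge c-c_0$, $a\ge4$ and $f\ge4$.

**Lemma 4.** For $X=S$ or $X=L_n$ over $\mathbb C$, the map $E(X)\to\mathrm{Ext}_{cl}(X(\mathbb C))$ is injective in each bidegree of depth $a\le2$.

*Proof.* The map is given by inverting $\tau$ [DI1]. The kernel of $\tau$ in depth $a$ is a quotient of $\bar E(X)$ in depth $a-3<0$, which is zero. Multiplication by $\tau$ lowers depth, so this applies repeatedly. ∎

**Proposition 5.** For even $N\ge2$, there are classes $x,y$ of Adams filtration at least $N$, defined over the prime field, with
$$h^N\lambda_{2N}=xe_N+ye'_N .$$

*Proof.* Let $f\ge N$. Over $\mathbb C$, the group $E^f_{j-1,j}(L_{2N-2})$ vanishes for $j\ge1$ by $(\mathrm V_2)$. It vanishes for $j=0$ by Lemma 4 and (C4), since $2N-2\le d(N)$. By (R) and (T1), $D^N_{-1,0}(L_{2N-2})=0$. By (T2), $\lambda^{(N)}_{2N}$ comes from $D^N(B_N)$. ∎

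## 5. The role of the level

### The $h_1$-inverted spectral sequence

We use the following published computations for the sphere, suppressing powers of $h_1$.

Over $\mathbb C$, the $h_1$-inverted $E_2$-term is $R=\mathbb F_2[h_1^{\pm1},P,v_2,v_3,\dots]$. One has $d_2v_n=v_{n-1}^2$ for $n\geq 3$, and $E_3=\mathbb F_2[h_1^{\pm1},P,v_2]/v_2^2$ [AM, GI].

Put $\psi=f-w$. The pairs (coweight, $\psi$) for $h_1$, $\rho$, $P$, $v_n$ are
$$(0,0),\quad(0,1),\quad(4,0),\quad(2^n-1,\,2-2^n).$$

Over $\mathbb R$, Guillou and Isaksen [GI] prove the following.

- The $\rho$-Bockstein differentials are generated by $d_{2^n-1}P^{2^{n-2}}=\rho^{2^n-1}v_n$ for $n\ge2$.
- In positive coweights, the $h_1$-inverted $E_2$-term therefore has a basis
$$\rho^jP^{2^{n-1}l}v_nv_{n_1}\cdots v_{n_r}\qquad(l,r\ge0,\quad n_i\ge n\ge2,\quad0\le j\le2^n-2).$$
- The classes $\rho^jP^{2^{n-1}l}v_n$ with $j\ge2^n-n-2$ are permanent cycles.

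The passage to $\mathbb Q$ is due to Wilson [W]. We include the part we need.

**Lemma 6.** In the $h_1$-inverted spectral sequences over $\mathbb R$ and $\mathbb Q$, the $E_2$-term vanishes in positive coweights for $\psi>2$. Every class over $\mathbb R$ of coweight $4k-1$ with $\psi\ge-2$ is $\rho^{m-3}$ times the image of a permanent cycle over $\mathbb Q$.

*Proof.* The displayed basis elements have $\psi\le0$. In coweight $4k-1$, the number $r$ is divisible by $4$, and $r\ge4$ forces $\psi\le-8$. If $r=0$, then $n=m-1$. The condition $\psi\ge-2$ then says $j-(m-3)\ge2^n-n-2$. It remains to prove the bound over $\mathbb Q$ and to lift permanent cycles.

As an $\mathbb F_2[\rho]$-module, $k^M_*(\mathbb Q)=\mathbb F_2[\rho]\oplus T$. Here $T=T_1\oplus T_2$ is the kernel of the map to $k^M_*(\mathbb R)$. So the map of $h_1$-inverted $E_2$-terms is onto. There is no Bockstein $d_1$, so its kernel $K$ is an extension of $T_1\otimes R$ by $T_2\otimes R$. This gives the bound $\psi\le2$.

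Lifts of the classes $xP^l$, with $x\in T$, have $\psi\ge1$. They are therefore $d_2$-cycles, since $d_2$ raises $\psi$ by two. By the Leibniz rule, $d_2$ acts on the associated graded of $K$ as $1\otimes d_2$. Hence $H(K,d_2)$ vanishes in coweight $4k-2$.

Thus $E_3(\mathbb Q)\to E_3(\mathbb R)$ is onto in coweight $4k-1$ and injective in coweight $4k-2$. By induction, both properties hold on all later pages. So any lift to $E_3(\mathbb Q)$ of a permanent cycle of coweight $4k-1$ is a permanent cycle. ∎

### The level condition is sufficient

**Proposition 7.** Let $k\geq 1$, $N\in\{4k,4k+1\}$ and $X=L_{2N-1}$.

- (a) Over $\mathbb F_p$, we have $D^N_{-1,0}(X)=0$.
- (b) Over $\mathbb Q$, every element of $D^N_{-1,0}(X)$ is divisible by $\eta\rho^m$ in $\pi_{**}X^{(N-1)}$.
- (c) If $N=4k$, the image of such an element in $\pi_{-1,0}X$ has the form $ye'_N$ with $y$ divisible by $\eta\rho^m$.

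*Proof.* We compare $X$ with a sphere through maps $X\xrightarrow{p}X'\xleftarrow{e}S'$.

- If $N=4k$, take $X'=X$, and let $S'$ be its bottom cell $e'_{4k}$.
- If $N=4k+1$, take $X'=L_{8k}/e'_{4k}$, and let $S'$ be the cell $e_{4k}$.

In both cases $S'$ has coweight $-4k$ and weight $1-N$, and the cofiber of $e$ is $L_{8k-2}$. The fiber of $p$ is zero in the first case. In the second it has cells $e'_{4k+1}$ and $e'_{4k}$, and it is $\eta$-free from coweight $-N$. By $(\mathrm V_2)$, both $p$ and $e$ induce isomorphisms of $h_1$-inverted spectral sequences.

**Step 1.** *Over $\mathbb C$, we have $E^f_{j-1,j}(X)=0$ for $f\ge N$ and $j=0,1,2$.*

For $j=0,1$, Lemma 4 reduces this to the vanishing of $\mathrm{Ext}^f_{cl}(\mathbb{RP}_{-2N+1})$ in stems $-1$ and $0$. That follows from (C1), except when $f=N=4k+1$ and the stem is $0$.

In this remaining case, every class comes from the bottom cell. This follows from (C2) for the next cell and (C1) for $\mathbb{RP}_{-8k+1}$. The restriction of such a class to Ext over $A(1)$ is zero, because $\mathrm{Ext}_{A(1)}(\mathbb F_2,\mathbb F_2)$ in stem $8k+1$ consists of $h_1$-multiples, and $h_1$ kills the bottom cell.

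This restriction is also injective. Let $J$ be the kernel of $A/\!/A(1)\to\mathbb F_2$, which starts in degree 4. The kernel of restriction is a quotient of $\mathrm{Ext}^{4k}_{cl}(J\otimes H^*\mathbb{RP}_{-8k-1})$ in stem $1$. That stem is $8k-2$ above the bottom of this $A(0)$-free module, so (C1) applies.

Now let $j=2$. By $(\mathrm V_1)$, $p$ is injective on $E^f_{1,2}$. By $(\mathrm V_2)$, $e$ is onto there. So it suffices to show $E^f_{1,2}(S')=0$. Lemma 4 and (C2) give
$$E^f_{8k,4k+1}(S)=0\qquad(f\ge4k),\tag{3}$$
which settles $N=4k$. For $N=4k+1$ the group is $E^f_{8k+1,4k+2}(S)$. It maps to zero in $E(C\eta)$ by $(\mathrm V_2)$. So it consists of $h_1$-multiples of the groups (3), and it vanishes.

**Step 2.** *Over any field, $E^f_{s,w}(X)$ maps isomorphically to its $h_1$-localization if $f\ge N$, $s-w\le-1$ and $2w-s\ge4$.*

This region is stable under $h_1$. The outer terms of the exact sequence
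$$E^f_{s+2,w+1}(X\wedge C\eta)\to E^f_{s,w}(X)\xrightarrow{h_1}E^{f+1}_{s+1,w+1}(X)\to E^{f+1}_{s+1,w+1}(X\wedge C\eta)$$
vanish by $(\mathrm V_0)$.

**Step 3.** *Over $\mathbb Q$, we have $D^N_{-1,0}(X)=\rho^mD^N_{m-1,m}(X)$.*

The map $k^M_n(\mathbb Q)\to k^M_n(\mathbb R)$ is an isomorphism for $n\ge3$. So the part of the cobar complex over $\mathbb Q$ in Milnor degrees at least 3 is $\rho^3$ times the cobar complex over $\mathbb R$. This gives a map
$$t:E^f_{2,3}(X_{\mathbb R})\to E^f_{-1,0}(X_{\mathbb Q})$$
with $t(z_{\mathbb R})=\rho^3z$ for every class $z$ over $\mathbb Q$. By Step 1, $t$ is onto for $f\ge N$.

By Step 2, the source of $t$ is the $h_1$-inverted group of the sphere in coweight $4k-1$, with $\psi=f-N-2\ge-2$. By Lemma 6, $E^f_{-1,0}(X)$ therefore vanishes for large $f$. Moreover, for $f\geq N$, each of its elements is $\rho^mz$, where $z\in E^f_{m-1,m}(X)$ becomes a permanent cycle after inverting $h_1$.

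The class $z$ is itself a permanent cycle. To see this, note that Step 2 applies in both bidegrees $(m-1,m)$ and $(m-2,m)$, in all filtrations at least $N$. A differential $d_r$ from filtration $f\ge N$ is defined modulo shorter differentials, and their sources have filtration greater than $f$. By induction on $r$, it vanishes exactly when it vanishes after localization.

By Step 2 and Lemma 6, $E^g_{m-2,m}(X)=0$ for large $g$. So $D^g_{m-2,m}(X)=0$ for large $g$, by (T1). The obstruction to lifting the permanent cycle $z$ to $D^f_{m-1,m}(X)$ comes from these groups, so it vanishes.

Thus $\rho^mD^f_{m-1,m}$ maps onto $E^f_{-1,0}$ for all $f\ge N$. Since $D^f_{-1,0}=0$ for large $f$, downward induction on $f$ completes Step 3.

**Conclusion.** Part (a) follows from Step 1, (R) and (T1), since $k^M_n(\mathbb F_p)=0$ for $n\ge2$.

Over $\mathbb Q$, $(\mathrm V_0)$ and (T1) give $D^N_{m-1,m}(X\wedge C\eta)=0$. So every element of $D^N_{m-1,m}(X)$ is divisible by $\eta$ in $\pi_{**}X^{(N-1)}$. With Step 3, this proves (b).

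For (c), $(\mathrm V_2)$, (T1) and (T2) show that $D^N_{m-1,m}(S')\to D^N_{m-1,m}(X)$ is onto. The same $\eta$-divisibility argument applies to $S'$. ∎

### The level condition is necessary

The obstruction below is the Adams operation used by Bachmann and Hopkins [BH].

**Proposition 8.** Let $k\ge1$. Each of the following implies $\ell(F)\mid4k$.

- (a) Some $x\in\pi^F_{8k+1,4k+1}$ has a realization with nonzero image in $\pi_{8k+1}ko$.
- (b) $h^{4k+1}\lambda_{8k}=0$ over $F$.

*Proof.* (a) Suppose $\ell(F)\nmid4k$. Then $F$ has characteristic zero, and the $m$-fold Pfister form $2^m\langle1\rangle$ is anisotropic.

We first enlarge $F$ by Merkurjev's tower construction. Alternately adjoin the function fields of all $(m+1)$-fold Pfister quadrics, and pass to the fixed field of a Sylow 2-subgroup of the absolute Galois group. By the Cassels–Pfister subform theorem and Springer's theorem, $2^m\langle1\rangle$ stays anisotropic.

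The union of this tower has $I^{m+1}=0$ and a pro-2 absolute Galois group. By the Milnor conjecture, its 2-cohomological dimension is at most $m$. Replace $F$ by this field. Then $x$ lies in the homotopy of the 2-completed sphere [HKO, Theorem 1].

Let $KQ$ be hermitian K-theory, with Bott element $\beta\in\pi_{8,4}$. Before completion, $\pi_{1,1}KQ=W(F)\eta$ and $\pi_{0,1}KQ=0$. So the image of $x$ in $KQ/2^{m+1}$ is $\omega\eta\beta^k$ for some $\omega\in W(F)/2^{m+1}$. The Betti realization of $KQ$ is $KO$ [ARØ], so the hypothesis forces $\omega$ to have odd rank.

The ring endomorphism $\psi^3$ of $KQ[1/3]$ satisfies $\psi^3\beta=9(1+h)^2\beta$ [BH, §3]. It fixes classes coming from the sphere. Hence $(9^k-1)\omega=0$ in $W(F)/2^{m+1}$.

Since $\nu_2(9^k-1)=m$ and $\omega\equiv1\pmod I$, we get $2^m\in I^{m+1}=0$. This contradicts anisotropy.

(b) Write $h^{4k+1}\lambda_{8k+2}=xe_{4k+1}+ye'_{4k+1}$. We show that $x$ satisfies (a).

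The Thom isomorphism gives $ko_0(\mathbb{RP}_{-8k-1})\cong ko_{8k}(\mathbb{RP}_{-1})$. This group is zero: $\eta$ kills the bottom cell of $\mathbb{RP}_{-1}$, and $ko_{8k}(\mathbb{RP}^\infty_+)=\mathbb Z$ maps injectively under the boundary, which is multiplication by 2.

So the bottom cell of $\mathbb{RP}_{-8k-2}$ induces an injection on $ko_{-1}$. By (C3), $2^{4k+1}\lambda$ has nonzero image in $ko_{-1}(\mathbb{RP}_{-8k-2})$. The realization of $y$ is torsion, so it maps to zero in $\pi_{8k}ko$. Hence the realization of $x$ has nonzero image in $\pi_{8k+1}ko$. ∎

## 6. Proofs of Theorems A and B

By Lemma 4 and (C2), $\alpha_i$ is the only nonzero class of filtration at least $i$ in its bidegree over $\bar F$. Together with (C3), this gives the following criterion.

$(\ast)$ *If $h^i\lambda_{d(i)+1}$ is the image of a class $z$ of filtration at least $i$ on the bottom cell, then $z\in M^F(h^i)$ and $z$ lifts $\alpha_i$.*

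**Proof of Theorem B(1).**

*Case $i=1$.* We have $\pi_{-1,0}L_0=0$ by connectivity, so $\lambda_2$ comes from $B_1$. Lemma 1 with $N=0$ gives $he'_1=\pm\eta e_1$ in $L_2$. Thus $h\lambda_2$ comes from $\pi_{1,1}$ on the bottom cell. Since $\pi_{1,1}H=0$, criterion $(\ast)$ applies.

*Cases $i=4k+2$ and $i=4k+3$.* Take $x,y$ from Proposition 5 with $N=4k+2$. Then $h^N\lambda_{2N-1}=ye'_N$. By Lemma 1(a), $h^{N+1}\lambda_{2N}=hx\,e_N$. Criterion $(\ast)$ applies to $y$ and to $hx$.

*Cases $i=4k$ and $i=4k+1$, with $k\ge1$ and $\ell(F)\mid4k$.* Here $d(i)=2i-1$. By Proposition 7 and (1), $\lambda^{(i)}_{2i-1}$ vanishes over $F$. By (T2), $\lambda^{(i)}_{2i}$ comes from $D^i$ of the bottom cell, and $(\ast)$ applies. ∎

**Proof of Theorem B(2).** By Proposition 7(c), over $\mathbb Q$ we have $h^{4k}\lambda_{8k-1}=y_ke'_{4k}$, with $y_k$ divisible by $\eta\rho^m$. So $h^{4k}\lambda_{8k}=xe_{4k}+y_ke'_{4k}$ for some $x$. Lemma 1 gives
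$$h^{4k+1}\lambda_{8k}=hx\,e_{4k}=\eta y_k\,e_{4k}.\tag{4}$$

Suppose $\ell(F)\nmid4k$. By Proposition 8(b), the class (4) is nonzero over $F$. It comes from the bottom cell, so $\eta y_k\in M^F(h^{4k+1})$.

If $h^{4k}\lambda_{8k-1}$ vanished over $F$, we could derive (4) over $F$ with $0$ in place of $y_k$, a contradiction. So $y_k\in M^F(h^{4k})$.

In particular, both classes are nonzero over $F$. If instead $\ell(F)\mid4k$, both vanish by (1). ∎

**Proof of Theorem A.** Theorem B(1) lifts $\alpha_i$ for every non-exceptional $i$. By (C3) and Proposition 8(a), $\alpha_{4k+1}$ does not lift when $\ell(F)\nmid4k$.

It remains to lift $\alpha_{4k}$ over every field. Take $x,y$ from Proposition 5 with $N=4k$. The class $y\in\pi_{8k-2,4k-1}$ has filtration at least $4k$, so it vanishes over $\bar F$ by Lemma 4 and (C2). Criterion $(\ast)$ over $\bar F$ shows that $x$ lifts $\alpha_{4k}$. ∎

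## 7. Proof of Theorem C

**(1)** Put $N=d(i)$. We first show that $\eta^i\lambda_{2N}=0$ over the prime field.

If $i\not\equiv2\pmod4$, then $N$ is odd. The bidegree $(i-1,i)$ has coweight $-1$ and depth $i+1$, and $N-1<U(i)$. So $\pi_{i-1,i}L_{2N}=0$ by $(\mathrm V_\eta)$ and (T1).

If $i\equiv2\pmod4$, then $N$ is even and $d(i-1)=N-1$. The previous case gives $\eta^{i-1}\lambda_{2N}=xe_N+ye'_N$. By Lemma 1,
$$\eta^i\lambda_{2N}=\eta x\,e_N+\eta y\,e'_N=hx\,e'_N=0 .$$

Next we show that $\eta^i\lambda_{2N+1}$ is nonzero over $\bar F$, and has filtration exactly $i$. By (C3) and (C4), the class $h_0^i\lambda$ is nonzero in $\mathrm{Ext}^i_{cl}(\mathbb{RP}_{-N-1})$.

The odd cells of $L_{2N+1}$ span an $\bar A$-subcomodule that is a shifted double of $H_*\mathbb{RP}_{-N-1}$. By (2), $h_1^i\lambda$ is nonzero in $\bar E^i$ of this subcomodule.

It stays nonzero in $\bar E^i(L_{2N+1})$. Indeed, the kernel comes from $\bar E^{i-1}$ of the even cells in depth $i$, which vanishes by (2). So $h_1^i\lambda\neq0$ in $E^i(L_{2N+1})$.

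An Adams differential hitting this class would start in depth $i$ and filtration at most $i-2$. But by (2) and (R), $E^f(L_{2N+1})$ vanishes in depths greater than $f+1$. So the class survives.

It follows that $M^F(\eta^i)\subset\pi_{i+2N,i+N}$. This bidegree has depth $i$, so its elements have filtration at least $i$. Over $\bar F$, an element of $M^F(\eta^i)$ has filtration exactly $i$, because its image $\eta^i\lambda_{2N+1}$ does.

By (2), the group $E^i(S)$ in this bidegree embeds in the double of $\mathrm{Ext}^i_{cl}$ in stem $d(i)$. By (C2), that group is $\mathbb F_2$. Its generator is the double of Adams' class, which is the class named in the theorem.

**(2)** The element $\alpha-uh^i$ has rank zero and Witt class in $I^n$. So it is divisible by $\eta^n$ in Milnor–Witt K-theory, and by part (1) it kills $\lambda_{2d(n)}$.

Since $2d(n)\ge2i\ge d(i)+1$, we have $\alpha\lambda_j=uh^i\lambda_j$ for all $j\le d(i)+1$. By (C3), $h^i\lambda_{d(i)+1}\ne0$. Hence $M^F(\alpha)=uM^F(h^i)$. For $\alpha=2^i$, take $n=i$. ∎
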